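\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\parskip=\medskipamount
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cW}{{\cal W}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Nonlinear Self-Duality and Maximal Supersymmetry}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every U(1) self-dual model of nonlinear electrodynamics with an analytic Maxwell limit has a self-dual $\cN=4$ supersymmetric extension, to all orders in the fields. We also find all Lagrangians of one gauge field that have an $\cN=4$ extension: they agree with a Born-Infeld Lagrangian up to multiples of $F_+^4F_-^4$. Every U($n$) self-dual model has a U($n$) self-dual $\cN=3$ extension, whereas $\cN=4$ is impossible for $n>1$ if the quartic coupling is non-zero. For $\cN=2$ and $n=1$ the self-dual extension can always be made invariant under nonlinear shifts of the scalar. Self-duality and shift symmetry therefore do not single out the Born-Infeld theory. All actions are local formal power series in the component fields.
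\end{abstract}

\section{Introduction}

Maxwell's theory is invariant under rotations of $\vec E$ into $\vec B$, and it is the vector sector of a free $\cN=4$ supersymmetric theory which inherits this invariance. The Born-Infeld (BI) theory shares both properties, through the action of the D3-brane \cite{D3}. Self-duality alone is far less selective, since the general solution of the self-duality equation \cite{GZ} contains an arbitrary function of one variable. Our aim is to find out how much of this freedom survives when extended supersymmetry is required.

Kuzenko and Theisen \cite{KT1,KT2} showed that all of it survives for $\cN=1$: each analytic self-dual model of one gauge field has a self-dual $\cN=1$ extension. They also derived the self-duality equations for several $\cN=1$ vector multiplets and for the $\cN=2$ multiplet. Ivanov and Zupnik \cite{IZ3} then introduced an auxiliary tensor field which makes duality a linear symmetry, and gave off-shell $\cN=3$ extensions of all U(1) self-dual models. Their method has been carried over to U($n$) duality \cite{IZU} and to $\cN=1,2$ superfields \cite{aux}, and it has recently produced an $\cN=2$ version of ModMax \cite{Dav}. A current review is \cite{K26}.

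No comparable superfield formulation is available for $\cN=4$. The closest result is due to Chen, Huang and Wen \cite{CHW}. They proved that $\cN=4$ supersymmetry with SU(4) symmetry forces the couplings $F_-^2F_+^{2q}$ to take their BI values. They also observed that higher couplings in general admit local supersymmetric matrix elements, and argued that deforming those does not disturb the duality properties of the protected ones. This leaves open whether a given Lagrangian has a supersymmetric completion to all orders, and whether the completion can be self-dual.

Let $L(F)=-\frac14F^i\cdot F^i+L_{\rm int}$, with $L_{\rm int}=O(F^4)$, be a real Lorentz invariant power series in $n$ Abelian field strengths. For $n=1$ we put $\omega=\frac14(F\cdot F+{\rm i}F\cdot\tilde F)$ and
\be
L_{\rm BI}=\frac1{g^2}\Big\{1-\sqrt{1+g^2(\omega+\bar\omega)+\tfrac14g^4(\omega-\bar\omega)^2}\Big\}~,
\ee
where $g^2$ may be any real number. With the notion of extension defined in sect.~2, we establish the following.

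\noindent I. {\it Every U(1) self-dual model of one gauge field has a self-dual, SU(4) invariant $\cN=4$ extension. Every U($n$) self-dual model has U($n$) self-dual extensions with $\cN=1,2,3$. If $n>1$ and its quartic term is non-zero, it has no $\cN=4$ extension, self-dual or not.}

\noindent II. {\it A Lagrangian of one gauge field has an $\cN=4$ extension if and only if}
\be
L=L_{\rm BI}+\omega^2\bar\omega^2\,\Xi(\omega,\bar\omega) \label{main}
\ee
{\it for some $g^2$ and some power series $\Xi$. The same condition governs $\cN=3$. For any $n$ and $\cN\le3$, the necessary and sufficient conditions are (\ref{C1}) and (\ref{C2}) below.}

\noindent III. {\it Every U(1) self-dual model of one gauge field has a self-dual $\cN=2$ extension which is invariant under nonlinear shifts $\delta\phi=\sigma+\dots$ of the complex scalar.}

Statement I takes the extension theorem of \cite{KT1,KT2} to the largest supersymmetry a vector multiplet can have. It covers, for instance, the model of Bossard and Nicolai \cite{BN}. In II, the necessity of (\ref{main}) for $\cN=4$ is essentially the result of \cite{CHW}, and the converse is new. Statement III bears on the proposal of \cite{KT2}, pursued in \cite{N2}, to determine the $\cN=2$ BI action from self-duality, shift symmetry and the quartic term. In components, these requirements leave an arbitrary function free.

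We use the auxiliary tensor field of \cite{IZ3}, the description of supersymmetric vertices by on-shell polynomials \cite{EFK}, and the action of the general linear group on the legs of such polynomials \cite{HM}. The main outside input is Bott's theorem, which was applied to supersymmetric deformations on the space of pure spinors in \cite{MS}. A related all-order problem, for planar Yang-Mills amplitudes, is treated in \cite{Sung}.

In sect.~2 we write supersymmetry transformations in a duality covariant form. Sect.~3 contains the Ward identity on which the later arguments rest. In sect.~4 we derive the restrictions on $L$, and in sect.~5 we construct linearized invariants for all couplings that remain. Statements I and II are proved in sect.~6, and statement III in sect.~7. Appendix~A supplies a geometric lemma.

The analysis is classical, and the scale of the interaction is set to one. Our actions are formal power series whose convergence is not addressed, and their supersymmetry algebra closes on shell. The $\cN=4$ actions may contain undifferentiated scalars, and we claim no shift symmetry or hidden supersymmetry for them.

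\section{Self-duality and auxiliary fields}

\subsection{Fundamentals}

As in \cite{KT2}, $F\cdot G=F^{ab}G_{ab}$ and $\tilde{\tilde F}=-F$. We set $F_\pm=\frac12(F\pm{\rm i}\tilde F)$, so that $\omega=\frac12F_+\cdot F_+$, and take $F_+$ to carry undotted spinor indices. The spinors $\psi,\bar\psi$ and scalars $\phi$ of $n$ vector multiplets are denoted collectively by $\chi$. A power series is called local if each of its homogeneous terms involves finitely many derivatives. The symbol $O(k)$ stands for terms of degree at least $k$ in the fields.

An {\it extension} of $L$ is a real, local, Poincar\'e invariant action $S[F,\chi]$ such that\\
(i) $S$ is the free action of $n$ $\cN$-extended vector multiplets plus $O(4)$;\\
(ii) $S[F,0]=\int L(F)$, and $S$ has no terms linear in $\chi$;\\
(iii) $S$ is invariant under $4\cN$ local transformations which start with the free supersymmetry transformations, and which obey the supersymmetry algebra on $F$ and $\chi$ modulo the field equations.

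Let $\tilde G=2\,\delta S/\delta F$. A generator of U($n$) acts by $\delta F=DF-BG$ and $\delta G=DG+BF$, with $D$ antisymmetric and $B$ symmetric. We let it act linearly on $\chi$, preserving the free matter action $S_{\rm mat}$. The action is {\it self-dual} under this generator if it solves the equation \cite{GZ,KT2}
\be
\delta_\chi S=\int\Big\{\tfrac14B^{ij}\big(F^i\cdot\tilde F^j+G^i\cdot\tilde G^j\big)+\tfrac12D^{ij}F^i\cdot\tilde G^j\Big\}~, \label{sd}
\ee
in which $F$ is treated as unconstrained.

Following \cite{IZ3,IZU}, introduce auxiliary antisymmetric tensors $V^i$ and write
\be
S=S_0+I[V,\chi]~,\qquad S_0=\int\Big(\tfrac14F\cdot F-F\cdot V+\tfrac12V\cdot V\Big)+S_{\rm mat}~, \label{aux}
\ee
with $I=O(4)$. The equation for $V$ is
\be
F=V+W~,\qquad W\equiv\delta I/\delta V~,
\ee
and is solved locally by iteration. The interaction part of $S[F,\chi]$ is the stationary value of $I+\frac12\int(V-F)^2$. This is an invertible Legendre transformation, so every action obeying (i) arises from a unique $I$. Condition (ii) says that $I$ has no terms linear in $\chi$ and that
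\be
I[V,0]=\int E(V)~,\qquad E=\sum_{r+s\ge4}E_{r,s}~,
\ee
where $E$ is the function corresponding to $L$. Here $E_{r,s}$ has degree $r$ in $V_+$ and degree $s$ in $V_-$. Lorentz invariance gives $E_{1,s}=E_{r,1}=0$. We call $I[V,0]$ the {\it vector part} of $I$.

Since $\tilde G=W-V$, the right-hand side of (\ref{sd}) equals $-\int W\cdot(DV-B\tilde V)$, while the left-hand side is $\delta_\chi I$. Hence self-duality means that $I$ is invariant under the linear transformation of $\chi$ combined with
\be
\delta V_\pm=(D\pm{\rm i}B)V_\pm~. \label{lin}
\ee
In particular, a U($n$) self-dual model has $E_{r,s}=0$ for $r\ne s$.

For $\cN\le3$ the fields $\Phi=(V_+,V_-,\chi)$ fall into $n$ multiplets of type $+$, which contain the $V^i_+$, and their conjugates of type $-$. We let U($n$) rotate these multiplets as a whole, so that it commutes with supersymmetry. For $\cN=4$ one multiplet contains both $V_+$ and $V_-$. For $n=1$ we then give $V_+,\psi,\phi$ the duality charges $1,\frac12,0$, and the supersymmetry parameters $\epsilon,\bar\epsilon$ the charges $\mp\frac12$. The R-symmetry group, which acts trivially on $V$, is U($\cN$) for $\cN\le3$ and SU(4) for $\cN=4$.

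\subsection{Duality covariant transformations}

The duality group does not act locally on the potential $A_a$. To get around this we use a special class of transformations. Let $X=(\xi_+,\xi_-,\delta\chi)$ be local functions of $\Phi$, where $\xi_\pm$ are vectors, and set
\be
\delta_XA=\xi_++\xi_-~,\qquad \delta_XV_\pm=({\rm d}\xi_\pm)_\pm~,\qquad\delta_X\chi=\delta\chi~,
\ee
with $({\rm d}\xi)_{ab}=\pa_a\xi_b-\pa_b\xi_a$. In the variation of (\ref{aux}), the terms containing $F$ add up to a multiple of $\tilde F\cdot{\rm d}(\xi_+-\xi_-)$, which is a total derivative. What remains is
\be
\delta_XS=\int\Big\{2\xi_+^b\,\pa^a(V_--W_+)_{ab}+2\xi_-^b\,\pa^a(V_+-W_-)_{ab}+\delta\chi\,\frac{\delta S}{\delta\chi}\Big\}~. \label{var}
\ee
This expression involves $\Phi$ alone. It is duality covariant if $I$ is invariant and $\xi_\pm$ is assigned the transformation law of $V_\pm$. Up to gauge transformations, the field equations amount to
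\be
\pa^a(V_\pm-W_\mp)_{ab}=0~,\qquad\delta S/\delta\chi=0~. \label{eom}
\ee

We write $K\approx0$ if the functional $K[\Phi]$ is the integral of a local combination of the free equations, that is, of (\ref{eom}) with $I=0$. By (\ref{var}),
\be
K\approx0\quad\Longleftrightarrow\quad K=\delta_XS_0\ \ \mbox{for some }X~. \label{triv}
\ee

The free supersymmetry transformation $\delta_1$ belongs to this class. One splits the usual $\delta A$ into $\xi_+\propto\psi\sigma\bar\epsilon$ and its conjugate $\xi_-$, and replaces $F$ by $V$ in $\delta\psi$. The $V$-dependent part of $\delta_1S_0$ is then a multiple of $\int\psi^\alpha\bar\epsilon^{\dot\beta}\pa_\alpha{}^{\dot\alpha}V_{\dot\alpha\dot\beta}$ plus its conjugate. Its coefficient is zero, because $\delta_1S_0$ vanishes at $V=F$. The transformation $\delta_1$ is covariant under duality and R-symmetry.

Finally, we assign {\it weights} $0,-\frac12,-1,1,-\frac12$ to $V,\psi,\phi,\pa_a,\epsilon$, and weight $-1$ to $A$ and $\xi_\pm$. The free Lagrangian has weight zero, and $\delta_1$ preserves weights. There are only finitely many monomials of given degree and weight. The vector part of a Lagrangian of weight zero contains no derivatives.

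\section{Plane waves and Ward identities}

\subsection{On-shell values}

A free plane wave of a whole multiplet is labelled by spinors $\lambda_\alpha,\tl_{\dot\alpha}$, with momentum $p=\lambda\tl$, and by Grassmann variables $\eta^A$, $A=1,\dots,\cN$. We choose conventions in which $V_+$ is represented by $\lambda\lambda\,\eta^1\cdots\eta^\cN$ and $V_-$ by $\tl\tl$. On $k$ waves, $\delta_1$ acts through
\be
Q^A_\alpha=\sum_{l=1}^k\lambda_{l\alpha}\eta^A_l~,\qquad\bar Q_{A\dot\alpha}=\sum_{l=1}^k\tl_{l\dot\alpha}\frac{\pa}{\pa\eta_l^A}~.
\ee
We write $Q(\epsilon)$ for the combination with parameters $\epsilon,\bar\epsilon$. Let $\cM_k$ be the variety of complex spinors with $P\equiv\sum_l\lambda_l\tl_l=0$. For $k\ge4$ it is irreducible, and a polynomial vanishes on it only if it is a combination of the components of $P$ (Appendix~A). All supercharges anticommute on $\cM_k$.

Modulo the free equations, the independent derivatives of a field are those symmetrized in all undotted and in all dotted indices. They correspond one-to-one to the monomials in $\lambda,\tl$ of the appropriate helicity, and total derivatives correspond to multiples of $P$. Evaluation on $k$ waves, $K\mapsto\hat K$, therefore gives the standard identification \cite{EFK,HM}
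\be
\{\mbox{functionals of degree }k\}/\approx\ \ \cong\ \ \{\mbox{admissible polynomials in }\lambda,\tl,\eta\}/(P)~. \label{dict}
\ee
There is one polynomial for each assignment of multiplets to the legs. Admissible means graded symmetric under permutations of the legs, and homogeneous in each leg as the helicities require. The projection onto admissible polynomials commutes with $Q$ and $\bar Q$. Weight zero corresponds to total degree $2k$ in the spinors.

\subsection{The Ward identity}

Take $k\ge4$ waves at a generic point of $\cM_k$ and multiply them by markers $t_l$ with $t_l^2=0$, of suitable Grassmann parity. For a set $J$ of legs let $t_J=\prod_{l\in J}t_l$ and $p_J=\sum_{l\in J}p_l$. As in \cite{RS}, we expand all fields as
\be
\varphi=\sum_{1\le|J|\le k-2}t_J\,\varphi_J\,{\rm e}^{{\rm i}p_Jx} \label{pert}
\ee
and solve the field equations in the orders $t_J$ with $|J|\le k-2$. Each step inverts the free operator at a momentum with $p_J^2\neq0$, so the solution is unique up to gauge transformations. The coefficient of $t_1\cdots t_k$ in the Lagrangian is the tree amplitude $\cA_k$. It is Lorentz invariant and rational, with the symmetry and homogeneity of an admissible polynomial. It equals $\hat I_k$ plus terms built from the vertices $I_m$ of degree $m<k$. Since there are no cubic vertices, its only denominators are the $p_J^2$ with $3\le|J|\le k-3$.

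Let $Y$ be a local transformation without a field independent term, and suppose that its linear part acts on the $\Phi$-components of free waves as an operator $y$. We claim that
\be
YS=R_k+O(k+1)\qquad\Longrightarrow\qquad\hat R_k=y\,\cA_k~, \label{ward}
\ee
where $R_k[\Phi]$ has degree $k$ and $y$ is summed over the legs.

Indeed, $\delta S/\delta\varphi$ evaluated on (\ref{pert}) starts with terms containing all markers but one. Let ${\cal E}_l$ be the coefficient of the term which lacks $t_l$. It comes from $I$ alone, so it has only $\Phi$-components. The coefficient of $t_1\cdots t_k$ in $Y\varphi\cdot\delta S/\delta\varphi$ is thus $\sum_l(y\varphi_l)\cdot{\cal E}_l$, and by assumption it is also $\hat R_k$. On the other hand, changing the $l$-th wave by a free wave $v$ of the same momentum changes $\cA_k$ by $v\cdot{\cal E}_l$. This proves (\ref{ward}).

The same argument applies with $V$ eliminated, which does not change $\cA_k$. Consequently every extension satisfies $Q\cA_k=\bar Q\cA_k=0$.

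\subsection{Closure of the algebra}

Suppose that $S$ is invariant under local transformations $\delta_\epsilon=\delta_1+\dots$. Then closure is automatic. To see this, let $Y$ be the commutator of two such transformations minus the expected translation. It is a symmetry of $S$ whose linear part annihilates $\Phi$ on free waves.

Take any number of generic waves, now without momentum conservation, and solve the field equations in all orders $t_J$. Then $Y\varphi$ solves the linearized equations. The coefficients $(Y\Phi)_J$ vanish for $|J|=1$. For $|J|\ge2$ they obey the free equations with a source linear in the lower coefficients, and $p_J^2\ne0$. By induction they all vanish.

The term of lowest degree in the local function $Y\Phi$ therefore vanishes on all superpositions of free waves, and so it is a local combination of the free equations. Subtract the same combination of the full equations and repeat. In this way $Y\Phi$, and with it $YF$, is seen to vanish modulo the field equations.

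\section{Restrictions on the vector sector}

We show that an extension can exist only if
\begin{align}
&E_{r,0}=E_{0,r}=0\quad\mbox{for all }r~,&&\mbox{if }\cN\ge1~,\label{C1}\\
&E_{r,2}=E_{2,r}=0\quad\mbox{for all }r\ge3~,&&\mbox{if }\cN\ge3~.\label{C2}
\end{align}
More precisely, assume that $I$ has no terms linear in $\chi$, that these conditions hold in degrees below $k$, and that $Q\cA_k=0$. We prove that they hold in degree $k$. The reasoning adapts that of \cite{CHW}.

Consider the amplitude with $V_+$ on legs $1,\dots,r$ and $V_-$ on the others. Only $E$ contributes to it, because matter lines cannot end. By (\ref{eom}), an internal line joins a $V_+$ leg to a $V_-$ leg. Each vertex of degree below $k$ has at least two $V_+$ legs. A tree with $v\ge2$ vertices therefore has at least $2v-(v-1)\ge3$ external $V_+$ legs. For $r\le2$ the amplitude is thus $\hat E_{r,k-r}$. It determines $E_{r,k-r}$, since it depends on only one of the two spinors of each leg and is unaffected by $P=0$.

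This amplitude lies in the part of $\cA_k$ of degree $r$ in each $\eta^A$, which is separately annihilated by the $Q^A_\alpha$. Hence that part is divisible by
\be
\Theta=\prod_AQ^A_1Q^A_2=\prod_A\sum_{l<m}\la lm\ra\,\eta^A_l\eta^A_m~.
\ee
It vanishes for $r=0$, which together with complex conjugation gives (\ref{C1}). For $r=2$ it has the form $f(\lambda,\tl)\,\Theta$. By Lorentz invariance $\hat E_{2,k-2}=\la12\ra^2h(\tl_3,\dots,\tl_k)$ for some polynomial $h$. The coefficient $\cA'$ of $\prod_A\eta_3^A\eta_4^A$ therefore satisfies
\be
\la12\ra^{\cN-2}\cA'=\pm\la34\ra^\cN h~. \label{mhv}
\ee

Let $\cN\ge3$ and $k\ge5$, and suppose that $h\ne0$. Choose a generic point of $\cM_{k-1}$ with legs $0,3,\dots,k$, and set
\be
\lambda_1=\lambda_2=\lambda_0~,\qquad\tl_1=z\tl_0~,\qquad\tl_2=(1-z)\tl_0
\ee
with $z$ generic. There $\la34\ra h\ne0$. Moreover, every $p_J^2$ with $3\le|J|\le k-3$ is non-zero, because at $z=0$ or $z=1$ it is a non-vanishing invariant of the $(k-1)$-point configuration. So $\cA'$ is regular at this point, while $\la12\ra=0$. This contradicts (\ref{mhv}) and proves (\ref{C2}).

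For $\cN=4$ and $n>1$ there is a further restriction at $k=4$. The only U($n$) invariant quartic term is
\be
E_{2,2}=c\,(V^i_+\cdot V^j_+)(V^i_-\cdot V^j_-)~.
\ee
Assign the multiplets $i=1,1,2,2$ to the four legs. The amplitude with $V_+$ on legs 1 and 2 vanishes, so $f=0$. The amplitude with $V_+$ on legs 1 and 3 is a non-zero multiple of $c$. Hence $c=0$, which is the last assertion of statement I.

Let us translate (\ref{C1}) and (\ref{C2}) into conditions on $L$ for $n=1$. With $\nu=\frac12V_+\cdot V_+$, eliminating $V$ gives
\be
\omega=\nu(1+E_\nu)^2~,\qquad L_{\rm int}=E+\nu E_\nu^2+\bar\nu E_{\bar\nu}^2~.
\ee
Comparing the lowest terms at $\bar\nu=0$, we see that (\ref{C1}) is equivalent to $L_{\rm int}=\omega\bar\omega\Lambda(\omega,\bar\omega)$, the form used in \cite{KT2}. If it holds, write $E=\bar\nu\,e(\nu)+O(\bar\nu^2)$. To first order in $\bar\nu$ we have $\bar\omega=\bar\nu(1+e)^2$ and $L_{\rm int}=\bar\nu\,e(1+e)$, so that
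\be
\omega\Lambda(\omega,0)=\frac{e(\omega)}{1+e(\omega)}~.
\ee
Condition (\ref{C2}) says that $e=\frac12g^2\nu$ with $g^2$ real. Equivalently,
\be
\Lambda(\omega,0)=\frac{g^2}{2+g^2\omega}~, \label{Lam}
\ee
which is the BI value. Since $L$ is real, (\ref{C1}) and (\ref{C2}) together are equivalent to (\ref{main}).

There is a suggestive way to read (\ref{Lam}). With $\Gamma=\pa_\omega(\omega\Lambda)$, the self-duality equation of \cite{KT2} is $\Gamma-\bar\omega\Gamma^2=\bar\Gamma-\omega\bar\Gamma^2$. At $\bar\omega=0$ it reduces to $\pa_\omega\Lambda=-\Lambda^2$, whose general solution is (\ref{Lam}). Thus maximal supersymmetry imposes the self-duality equation on the locus $\omega\bar\omega=0$. We shall see that it imposes nothing more.

\section{Linearized invariants with a given vector part}

A functional $C[\Phi]$ is a {\it linearized invariant} if $\delta_1C\approx0$. In this section $\cN\le3$ with $n$ arbitrary, or $\cN=4$ with $n=1$. We show that {\it each term $E_{r,s}$ allowed by (\ref{C1}) and (\ref{C2}) is the vector part of a linearized invariant of weight zero}. There are three cases. In all of them $\cQ$ denotes the product of the $4\cN$ free supercharges.

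(i) {\it Quartic terms.} Here $\hat E_{2,2}=c\,\la12\ra^2[34]^2$, where $c$ carries the labels of the multiplets. Take
\be
\hat C=c\,\frac{[34]^2}{\la12\ra^{\cN-2}}\,\Theta~. \label{quartic}
\ee
On $\cM_4$ it is annihilated by $Q$ and $\bar Q$. Momentum conservation gives $[34]\la lm\ra=\pm\la12\ra[l'm']$, where $l',m'$ are the other two legs. So $\hat C$ is a polynomial for $\cN\le4$. For $\cN=4$ the same identity shows that it is symmetric in all four legs.

(ii) {\it $\cN\le3$ and $r,s\ge\cN$.} Let legs $1,\dots,r$ be of type $+$ and the others of type $-$. For legs $a<b\le r<c<d$ define
\be
\Omega^A_{ab|cd}=Q^A_1Q^A_2\,\bar Q_{A\dot1}\bar Q_{A\dot2}\prod_{l\in K}\eta_l^A~,\qquad K=\big(\{1,\dots,r\}\setminus\{a,b\}\big)\cup\{c,d\}~, \label{Om}
\ee
with no sum over $A$. It is annihilated by $Q^A$ and $\bar Q_A$. To reach the monomial $\eta^A_1\cdots\eta^A_r$, the $\bar Q$'s must remove $c,d$ and the $Q$'s must supply $a,b$. Its coefficient is therefore $\pm\la ab\ra[cd]$.

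By the first fundamental theorem of invariant theory, $\hat E_{r,s}$ is a sum of products of $r$ angle brackets and $s$ square brackets. In each product choose $\cN$ pairs $\la ab\ra[cd]$ and replace the $A$-th pair by $\pm\Omega^A_{ab|cd}$. The result is supersymmetric, has degree $2(r+s)$ in the spinors, and has $\hat E_{r,s}$ as its coefficient of $\prod_A\eta_1^A\cdots\eta_r^A$. This is its only pure vector component, because the type of a leg fixes the vector field it can carry. Symmetrizing in the legs preserves these properties.

(iii) {\it $\cN=4$ and $n=1$.} The remaining terms are $\nu^p\bar\nu^q$ with $p,q\ge2$. Take
\be
C=\int\cQ\Big((\phi^{12})^4(\phi^{34})^4\,\nu^{p-2}\bar\nu^{q-2}\Big)~. \label{Dterm}
\ee
It is a linearized invariant of weight zero. Its vector part has no derivatives, so we may compute it with all derivatives in $\delta_1$ dropped. Then $V$ is inert, and at $\chi=0$ the superfields that start with $\phi^{12}$ and $\phi^{34}$ are, up to non-zero constants in each term,
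\be
\theta^1V_+\theta^2+\bar\theta_3V_-\bar\theta_4~,\qquad\theta^3V_+\theta^4+\bar\theta_1V_-\bar\theta_2~.
\ee
The square of $\theta^1V_+\theta^2$ is a non-zero multiple of $\nu\,(\theta^1)^2(\theta^2)^2$, and its cube vanishes. The same holds for the other three bilinears. The product of the two fourth powers is thus a non-zero multiple of $\nu^2\bar\nu^2\theta^8\bar\theta^8$, and the vector part of (\ref{Dterm}) is a non-zero multiple of $\nu^p\bar\nu^q$.

\section{Construction of the self-dual extensions}

Let $\cN$ and $n$ be as in sect.~5, and let $E$ satisfy the conditions of sect.~4. Let $H$ be a closed subgroup of U($n$) which leaves $E$ invariant. For $\cN=4$ it is either trivial or U(1), with a double cover acting on the spinors. We call $I$ and $X(\epsilon)$ {\it covariant} if they are real, respect the weights, and are invariant under the Lorentz group, the R-symmetry group and $H$, with $\epsilon$ transforming as well. A covariant $I$ has no terms linear in $\chi$, since no scalar is an R-singlet.

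We construct covariant series
\be
I=I_4+I_5+\dots~,\qquad X=X_1+X_3+X_4+\dots~,
\ee
graded by the degree in the fields, with $\delta_{X_1}=\delta_1$, $\delta_XS=0$ and $I[V,0]=\int E$. Suppose that $I_m$ and $X_{m-1}$ are known for $m<k$, have the right vector parts, and give
\be
\delta_XS=R_k(\epsilon)+O(k+1)~.
\ee
For $k=4$ this holds with $I=0$. By (\ref{var}), $R_k$ is a covariant functional of $\Phi$. We must solve the linear equation
\be
R_k+\delta_1I_k+\delta_{X_{k-1}}S_0=0 \label{step}
\ee
covariantly, and with vector part $E_k=\sum_{r+s=k}E_{r,s}$.

We first find some solution. For $k=4,5$ we have $R_k=0$, so let $k\ge6$. Let $\cA_k$ be the amplitude of the truncated action. By (\ref{ward}),
\be
Q(\epsilon)\cA_k=\hat R_k(\epsilon)~,
\ee
so the supersymmetry variations of the rational function $\cA_k$ are polynomials. By the lemma of Appendix~A there is a polynomial $C$ with $Q(\epsilon)(\cA_k+C)=0$. Projecting $C$ onto admissible polynomials preserves this equation, so by (\ref{dict}) we may take $C=\hat I_k$. Then $R_k+\delta_1I_k\approx0$, and (\ref{triv}) provides $X_{k-1}$.

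Next we make the solution covariant. Eq.~(\ref{step}) is linear with a covariant source, so we may keep only the part of $(I_k,X_{k-1})$ of the correct weight. This part lies in a finite dimensional, completely reducible representation of the symmetry group. We project onto the invariants and take the real part. It is here that (\ref{var}) is essential, since it allows the duality group to act on (\ref{step}).

Finally we adjust the vector part. At this stage it is some polynomial $E_k'$ without derivatives. The corrected action satisfies $\delta_XS=O(k+1)$, so its $k$-point amplitude is supersymmetric. By sect.~4, $E'_k$ obeys the same restrictions as $E_k$. By sect.~5 there is then a linearized invariant of weight zero with vector part $E_k-E_k'$. This difference is real and $H$-invariant, so we may project the invariant as above without changing its vector part. We add it to $I_k$ and correct $X_{k-1}$ by (\ref{triv}). This completes the induction.

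Now eliminate $V$. Since $S$ is stationary in $V$, the resulting action $S[F,\chi]$ is invariant under the transformations of $A$ and $\chi$ with $V=V(F,\chi)$ inserted. The algebra closes by sect.~3.3, and the vector sector is $L$. The action solves (\ref{sd}) for all generators of $H$, because $I$ is invariant.

We have shown that {\it conditions (\ref{C1}) and (\ref{C2}) are sufficient, and the extension can be chosen to keep the whole duality group of $L$}. With sect.~4, this proves statement II. For a self-dual model only the terms $E_{r,r}$ with $r\ge2$ occur, so both conditions hold, and statement I follows. Each order of the action is obtained from a finite system of linear equations.

For example, $E=\frac12g^2\nu\bar\nu$ is the self-dual model of \cite{BN}. It departs from the BI theory at order $F^8$, and it has a self-dual $\cN=4$ extension. The Lagrangian $L_{\rm BI}+\omega^2\bar\omega^2(\omega+\bar\omega)$ has an $\cN=4$ extension without being self-dual. The model with $L_{\rm int}=\omega\bar\omega$ has an $\cN=2$ extension but none with $\cN=3$.

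\section{Shift symmetry and the $\cN=2$ BI action}

We now take $\cN=2$, $n=1$ and $H={\rm U}(1)$, and prove statement III. Let $T$ and $\bar T$ be the constant shifts of $\phi$ and $\bar\phi$, where $\phi$ belongs to the multiplet of type $+$. They commute with $\delta_1$ and preserve the relation $\approx$. We look for a symmetry
\be
\Delta=T+\Delta_2+\Delta_4+\dots
\ee
of the type $\delta_X$, with the same quantum numbers as $T$. The real shift is $\sigma\Delta+\bar\sigma\bar\Delta$. Duality invariance requires equal numbers of legs of the two types, so only even degrees $k=2r$ occur in $I$.

At $k=4$ the vertex is (\ref{quartic}), that is, $c\,[34]^2\Theta$. The operator $\bar T$ selects the component with $\bar\phi$ on leg 3 and sets $\lambda_3=\tl_3=0$, which gives zero. So $\bar TI_4\approx0$, and by reality $TI_4\approx0$. Eq.~(\ref{triv}) then provides $\Delta_2$.

Let $k=2r\ge6$, and suppose that a covariant solution of (\ref{step}) has been chosen, with
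\be
\delta_XS=O(k+1)~,\qquad\Delta S=\rho+O(k)~,
\ee
where $\rho[\Phi]$ has degree $k-1$. We shall change $I_k$ by a linearized invariant so that $\rho\approx0$.

There are two consistency conditions. The commutator $[\delta_X,\Delta]$ has neither a constant nor a linear term, and it maps $S$ to $\delta_1\rho+O(k)$. The commutator $[\Delta,\bar\Delta]$ has no constant term, and it maps $S$ to $T\bar\rho-\bar T\rho+O(k-1)$. Its linear part is Lorentz covariant and raises the weight by two. This part vanishes on free waves, because a symmetrized derivative of a component of $\Phi$ never has the spin of a component of $\Phi$. Applying (\ref{ward}) with $k-1$ and $k-2$ legs, we obtain
\be
\delta_1\rho\approx0~,\qquad T\bar\rho\approx\bar T\rho~. \label{cons}
\ee

The first condition implies that $\rho\approx\int\cQ\,\cO$ for some local operator $\cO$. Indeed, $\hat\rho$ has the quantum numbers of $T I_k$. It is a Lorentz and SU(2) singlet on $m=2r-1$ legs, of degree $2r$ in $\lambda$, $2r$ in $\tl$, and $r$ in each $\eta^A$. By the last paragraph of Appendix~A, the supersymmetric polynomials of this kind form an irreducible GL($m$) module. The images under $\cQ$ of singlet polynomials form a submodule. It is non-zero, since for $r\ge3$ it contains
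\be
\la12\ra^{r-2}\,[m-1,m]^{r-2}\ \Omega^1_{12|m-1,m}\,\Omega^2_{12|m-1,m}~.
\ee
So $\hat\rho$ is in this image. By projection we may take its preimage to be admissible, with definite weight and charges.

From now on operators are taken modulo the free equations. The second condition in (\ref{cons}) says that $\cQ j$ is a total derivative, where
\be
j=T\bar\cO-\bar T\cO~.
\ee
This operator is a Lorentz and U(2) singlet of degree $2r-2$ and weight $-2$. Its canonical dimension is therefore $4r-6\ge6$.

We use the following known facts \cite{CDI}. The gauge invariant operators of the free $\cN=2$ vector multiplet form a direct sum of irreducible unitary superconformal multiplets. A superconformal primary which is a Lorentz and U(2) singlet of dimension greater than 2 generates a long multiplet, and its image under $\cQ$ is not a total derivative.

Decompose $j$ into a primary and descendants. Since $\cQ$ maps descendants to total derivatives, the primary part must vanish. Hence $j=\sum_uQ_uj^u$, where $Q_u$ runs over the eight supercharges. Integrating in $\phi$, we can write $j^u=T\ell^u$. The operator $\cO'=\bar\cO-\sum_uQ_u\ell^u$ then satisfies
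\be
\int\cQ\,\cO'\approx\bar\rho~,\qquad T\cO'=\bar T\cO~.
\ee
By the Poincar\'e lemma for polynomials in $\phi,\bar\phi$, there is an operator $\cO''$ with $T\cO''=\cO$ and $\bar T\cO''=\cO'$. The linearized invariant $C=\int\cQ\,\cO''$ obeys $TC\approx\rho$ and $\bar TC\approx\bar\rho$. These two equations survive the projection onto real covariant functionals. Subtracting $C$ from $I_k$ gives $\rho\approx0$, and (\ref{triv}) provides $\Delta_{k-2}$.

It remains to adjust the vector part without spoiling this. By duality invariance it is a multiple of $(\nu\bar\nu)^p$ if $k=4p$, and it vanishes otherwise. For $p\ge2$ we use
\be
C_p=\int\cQ\Big(\psi^4\bar\psi^4\,(\nu\bar\nu)^{p-2}\Big)~, \label{Cp}
\ee
where $\psi^4$ is the product of the four components $\psi^A_\alpha$. This is a linearized invariant of weight zero, and $TC_p=\bar TC_p=0$. With derivatives dropped and $\chi=0$, the superfield of $\psi^A_\alpha$ is proportional to $V_{\alpha\beta}\theta^{A\beta}$. So $\psi^4$ becomes a non-zero multiple of $\nu^2\theta^4$, and the vector part of $C_p$ is a non-zero multiple of $(\nu\bar\nu)^p$. Adding a suitable multiple of $C_p$ completes the induction and proves statement III.

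The first of these free coefficients is also visible in the superfield formulation of \cite{KT2}. It multiplies
\be
\int{\rm d}^{12}{\cal Z}\;({\cal D}\cW)^4\,(\bar{\cal D}\bar\cW)^4~,
\ee
where $({\cal D}\cW)^4$ is the product of the four spinor derivatives of the chiral field strength. This term is unchanged by constant shifts of $\cW$ and contains equal numbers of $\cW$ and $\bar\cW$. Adding it affects neither the shift condition nor the $\cN=2$ self-duality equation for the action through order $\cW^8$, but it changes the $F^8$ coupling. The eighth-order action of \cite{KT2} is thus one member of a family that meets their three requirements. To select the BI theory one needs an additional input, such as the form of the vector sector or the hidden supersymmetry of \cite{N2}.

\appendix
\section{Removal of polynomial variations}

We first record the geometry of $\cM_k$. Regard $\lambda$ and $\tl$ as $k\times2$ matrices, so that $\cM_k$ is given by the four equations $\lambda^{\rm T}\tl=0$. The loci where $\lambda$ has rank $2,1,0$ have dimensions $4k-4$, $3k-1$, $2k$, and the same holds for $\tl$. For $k\ge4$ it follows that $\cM_k$ is a complete intersection, hence Cohen-Macaulay. The open set $\cM_k^\circ$ where both matrices have rank two is smooth and irreducible, and its complement has codimension $k-3$. So $\cM_k$ is irreducible and the ideal $(P)$ is radical. For $k\ge5$, Serre's criterion shows that $\cM_k$ is normal, and every regular function on $\cM_k^\circ$ is the restriction of a polynomial.

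The lemma used in sect.~6 is the following. {\it Let $k\ge5$. Let $\cA$ be a Lorentz invariant rational function on $\cM_k$, with values in the Grassmann algebra of the $\eta$'s, which is a finite sum of terms homogeneous in $\lambda$ and in $\tl$. If all $Q^A_\alpha\cA$ and $\bar Q_{A\dot\alpha}\cA$ are polynomials, then there is a Lorentz invariant polynomial $C$ such that $\cA+C$ is annihilated by all supercharges.}

The supercharges are homogeneous in $\lambda$ and in $\tl$, so we may assume that $\cA$ is homogeneous too. The group ${\rm GL}(2)\times{\rm GL}(2)$ acts freely on $\cM_k^\circ$, with quotient the flag variety
\be
{\mathbb F}=\{\,{\cal U}\subset{\cal V}\subset{\mathbb C}^k:\ \dim{\cal U}=2,\ \dim{\cal V}=k-2\,\}~.
\ee
Here ${\cal U}$ is spanned by the columns of $\lambda$, and ${\cal V}$ is annihilated by those of $\tl$. Being Lorentz invariant and homogeneous, $\cA$ is a rational section of
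\be
{\cal B}={\cal L}\otimes\big(\textstyle\bigwedge{\mathbb C}^k\big)^{\otimes\cN}~,
\ee
where the line bundle ${\cal L}$ is a product of powers of $\det{\cal U}$ and $\det({\mathbb C}^k/{\cal V})$.

On the $A$-th factor, $Q^A$ is exterior multiplication by ${\cal U}$, and $\bar Q_A$ is contraction with the annihilator of ${\cal V}$. In a basis adapted to the flag one sees that their common kernel is the subbundle
\be
{\cal K}={\cal L}\otimes(\det{\cal U})^{\cN}\otimes\big(\textstyle\bigwedge({\cal V}/{\cal U})\big)^{\otimes\cN}~. \label{K}
\ee
The supercharges define a GL($k$) equivariant bundle map on ${\cal B}$, which has constant rank and so embeds ${\cal B}/{\cal K}$ as a subbundle of its target. The hypothesis thus says that the image of $\cA$ in ${\cal B}/{\cal K}$ is a regular section. If $H^1({\mathbb F},{\cal K})=0$, this section lifts to a regular section $-C$ of ${\cal B}$. Then $C$ is a polynomial by normality, and $\cA+C$ takes values in ${\cal K}$, as required.

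To compute $H^1$, decompose (\ref{K}) into irreducible homogeneous bundles
\be
\det({\mathbb C}^k/{\cal V})^b\otimes S_\mu({\cal V}/{\cal U})\otimes(\det{\cal U})^a~,\qquad w=(b,b,\mu_1,\dots,\mu_{k-4},a,a)~,
\ee
where $S_\mu$ is a Schur functor and $w$ is the weight of the bundle. Bott's theorem \cite{Bott} states the following. If two of the integers $w_l-l$ coincide, the bundle has no cohomology. Otherwise its cohomology is an irreducible GL($k$) module, concentrated in the degree equal to the number of pairs $l<m$ with $w_l-l<w_m-m$.

In our case the first two integers are consecutive, and so are the last two. Within each of the three blocks the sequence decreases. If all integers are distinct, any entry outside a consecutive pair is larger than both of its members or smaller than both. The inversions therefore come in pairs, and all cohomology of odd degree vanishes. This proves the lemma.

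For sect.~7, let $\cN=2$ and fix the degrees in $\lambda$ and $\tl$ and the degree $r$ in each $\eta^A$. The SU(2) singlets in $\bigwedge^{2r-4}\big(({\cal V}/{\cal U})\otimes{\mathbb C}^2\big)$ form the single Schur functor with $\mu=(2^{r-2})$, by the Cauchy formula. The supersymmetric Lorentz and SU(2) singlets of these degrees are thus the sections of one irreducible homogeneous bundle. By Bott's theorem they form an irreducible GL($k$) module, or vanish.

\end{document}
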